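\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sech}{sech}

\title[A short proof of well-posedness for the gDNLS]{A short proof of global well-posedness for the generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pineau and Taylor proved that the equation
$$iu_t+u_{xx}=i|u|^{2\sigma}u_x$$
is globally well-posed in $H^s(\R)$ for $\frac{\sqrt3}{2}<\sigma<1$ and $1\le s<4\sigma$, and locally well-posed for $\frac12<\sigma<1$ and $2-\sigma<s<4\sigma$. We give a short proof of both results. It also extends global well-posedness to $\frac34<\sigma<1$, with uniqueness among all solutions that are bounded in $H^1$.

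The main step is to show that every such solution satisfies $|u|^{2\sigma-1}u_x\in L^2_tL^\infty_x$ locally in time. This bound controls differences of solutions in $L^2$. Higher regularity and continuous dependence then follow by comparing a solution with its own time translates. The proof works with finite differences, and uses no gauge transformation, paradifferential calculus or modulation analysis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the \emph{generalized derivative nonlinear Schr\"odinger equation}
\begin{equation}\label{gDNLS}\tag{gDNLS}
\begin{cases}
i\partial_tu+\partial_x^2u=i|u|^{2\sigma}\partial_xu,\\
u(0)=u_0,
\end{cases}
\end{equation}
for $u:\R\times\R\to\mathbb{C}$ and $\frac12<\sigma<1$. For these powers the equation is $L^2$ subcritical, and the mass and energy
\begin{equation}\label{ME}
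M(u)=\frac12\int|u|^2dx,\qquad
E(u)=\frac12\int|u_x|^2dx+\frac1{2\sigma+2}\RE\int i|u|^{2\sigma}\overline u u_x\,dx
\end{equation}
together control the $H^1$ norm. Global solutions bounded in $H^1$ are therefore easy to construct by compactness. The difficulty is to show that they are unique, that they keep the regularity of their data, and that they depend continuously on them. The coefficient $|u|^{2\sigma}$ is not $C^2$, which obstructs the usual gauge transformation and limits how often the equation can be differentiated. It also need not be integrable in $x$, so local smoothing alone does not recover the derivative in the nonlinearity.

Pineau and Taylor \cite{PT} overcame these obstacles with a family of frequency dependent gauge transformations at low regularity, and with a modulation analysis at high regularity. Our purpose is to reach their theorems by an elementary route. The only dispersive estimate that we quote is the $L^4_tL^\infty_x$ Strichartz inequality for the free flow.

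\subsection{Results}
A \emph{solution} on a compact time interval $I$ is a function $u\in L^\infty(I;H^1)$ that satisfies the equation in the sense of distributions. Such a function is continuous from $I$ to $L^2$, so the initial condition makes sense. For $j\ge0$ let $\Pi_j$ be the sharp Fourier projection to $2^j\le|\xi|<2^{j+1}$. Let $X^s_T$ be the space of $u\in C([-T,T];L^2)$ for which
$$
\|u\|_{X^s_T}^2:=\sup_{|t|\le T}\|u(t)\|_{L^2}^2+\sum_{j\ge0}2^{2js}\sup_{|t|\le T}\|\Pi_ju(t)\|_{L^2}^2
$$
is finite. It embeds continuously in $C([-T,T];H^s)$. We begin with the local result.

\begin{theorem}\label{local}
Let $\frac12<\sigma<1$ and $\frac54<s<4\sigma$. Then \eqref{gDNLS} is locally well-posed in $H^s(\R)$. That is, for every $R>0$ there is $T>0$ such that each $u_0$ with $\|u_0\|_{H^s}\le R$ gives rise to a solution $u\in X^s_T$. This solution is unique in $L^\infty([-T,T];H^s)$, and the map $u_0\mapsto u$ is continuous from this ball of $H^s$ to $X^s_T$.
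\end{theorem}

For larger $\sigma$ we reach the energy space, and the solutions are global.

\begin{theorem}\label{global}
Let $\frac34<\sigma<1$ and $1\le s<4\sigma$. Then \eqref{gDNLS} is globally well-posed in $H^s(\R)$. That is, for every $T>0$ each $u_0\in H^s$ gives rise to a solution $u\in X^s_T$. This solution is unique in $L^\infty([-T,T];H^1)$, and the map $u_0\mapsto u$ is continuous from $H^s$ to $X^s_T$.
\end{theorem}

\begin{remark}
These statements contain both main theorems of \cite{PT}. Their Theorem 1.2 is global well-posedness for $\frac{\sqrt3}2<\sigma<1$ and $1\le s<4\sigma$. Their Theorem 1.1 is local well-posedness for $\frac12<\sigma<1$ and $2-\sigma<s<4\sigma$. The latter follows from Theorem \ref{local} when $\sigma\le\frac34$, since then $2-\sigma\ge\frac54$, and from Theorem \ref{global} when $\sigma>\frac34$.
\end{remark}

\begin{remark}
For $s>\frac32$, the space $X^s_T$ is the solution space of \cite{PT}. For smaller $s$, the solution spaces in \cite{PT} carry additional space-time norms, and uniqueness is proved in those spaces. Our uniqueness statements are unconditional, so we do not need these norms and we do not estimate them. By uniqueness, the solutions are the same.
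\end{remark}

\subsection{History on well-posedness}
For $\sigma=1$, local well-posedness in $H^1$ was proved by Hayashi \cite{Hayashi} with a gauge transformation. Global well-posedness for large data relies on complete integrability, and is due to Bahouri and Perelman \cite{BP} in $H^{1/2}$ and to Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an \cite{HKNV} in $L^2$. Interest in other powers grew out of the work of Liu, Simpson and Sulem \cite{LSS} on the stability of solitons, which presupposes an $H^1$ theory. For the periodic problem, see \cite{AS,HOV}.

In the range $\frac12<\sigma<1$, Santos \cite{Santos} treated small data in weighted spaces. Hayashi and Ozawa \cite{HO} constructed local $H^2$ solutions and proved uniqueness in $L^\infty_tH^{3/2}$. They also constructed global solutions in $L^\infty_tH^1$, and left open whether these are unique. Theorem \ref{global} shows that they are when $\sigma>\frac34$. The work closest to ours is \cite{PT}, and we know of no other proof of its theorems. The possibility of going beyond $s=4\sigma$ is discussed in \cite{PT2}; we do not pursue it.

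\subsection{Outline of the proofs}
Put $\beta=2\sigma-1$. Everything is governed by the quantity
\begin{equation}\label{B}
B_T(u):=\int_0^T\big\||u|^{\beta}u_x\big\|_{L^\infty_x}\,dt .
\end{equation}
The standard energy estimate for the difference of two solutions involves $\|u_x\|_{L^1_tL^\infty_x}$. A small rearrangement shows that $B_T$ is enough (Lemma \ref{lipschitz}). The factor $|u|^\beta$ is useful because it decays in space, so that $B_T$ benefits from local smoothing.

We bound $B_T$ in three steps. First, we dominate $|u|^\beta$ by a time independent weight $W\in L^q$, where $q$ is any exponent larger than $2/\beta$. Second, the local momentum identity with the weight $W^q$ shows that $Wu_x$ has $1/q$ derivatives in $L^2_{t,x}$. Third, Strichartz estimates on short time intervals turn any gain of more than $\frac14$ of a derivative into an $L^2_tL^\infty_x$ bound. We therefore need $2/\beta<q<4$, which is possible exactly when $\sigma>\frac34$. If $s>\frac54$, the third step alone suffices.

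To propagate regularity, we note that $u(t+h)$ is also a solution, so $u(t+h)-u(t)$ is controlled in $L^2$ by its initial value. This difference equals $(e^{ih\partial_x^2}-1)u(t)$ up to an error $O(h)$, and the latter expression measures the part of $u(t)$ at frequencies $|\xi|\gtrsim h^{-1/2}$. This gives $H^s$ bounds and continuous dependence for $s<2$. Second differences in time have an error $O(h^{2\sigma})$, and give the same conclusions for $s<4\sigma$.

Several of the ingredients are borrowed. Strichartz estimates on frequency dependent time intervals appear in Burq, G\'erard and Tzvetkov \cite{BGT}. We use them as Koch and Tzvetkov \cite{KT} did for the Benjamin--Ono equation, where they give the same threshold $\frac54$. Kenig and Koenig \cite{KK} combined them with local smoothing and maximal function bounds, and bounds of these two kinds are also central in \cite{PT}. Obtaining local smoothing from a weighted identity goes back to Kato \cite{Kato83}. So does the idea of trading two space derivatives for one time derivative \cite{Kato87}. It was carried to fractional orders in \cite{Pecher,UW}, and applied to \eqref{gDNLS} in \cite{HO,PT}; the threshold $4\sigma$ was identified in \cite{PT}. Our proof of continuous dependence is the frequency envelope argument of Tao \cite{TaoBO}. What we add is the unconditional bound for \eqref{B}, and the observation that, through time translations, this one bound yields the whole theory.

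\section{Preliminaries}

\subsection{Notation and basic identities}
Throughout, $\frac12<\sigma<1$ and
$$\beta=2\sigma-1,\qquad L=\partial_t-i\partial_x^2,\qquad N(u)=|u|^{2\sigma}u_x,$$
so that the equation reads $Lu=N(u)$. It is invariant under $u(t,x)\mapsto\overline{u(-t,-x)}$. We therefore work only on $[0,T]$, and restrict the norm of $X^s_T$ to this interval. We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $L^p_TY$ for $L^p([0,T];Y)$. Implicit constants may always depend on $\sigma$ and on the exponents involved. Since $2\sigma>1$ and $H^1\subset L^\infty$,
\begin{equation}\label{Nlip}
\|N(u)-N(v)\|\lesssim_R\|u-v\|_{H^1}\qquad\text{if }\|u\|_{H^1},\|v\|_{H^1}\le R.
\end{equation}

Suppose that
\begin{equation}\label{class}
z\in L^\infty_TH^1,\qquad Lz\in L^\infty_TL^2 .
\end{equation}
Then $z$ is continuous in time with values in $L^2$, is bounded in $H^1$ at every time, and obeys Duhamel's formula. It also satisfies the mass identity
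\begin{equation}\label{mass}
\partial_t|z|^2=-2\partial_x\IM(\overline zz_x)+2\RE(\overline zLz)
\end{equation}
and, for real $\psi\in C^2(\R)$ with $\psi,\psi',\psi''$ bounded, the momentum identity
\begin{equation}\label{momentum}
\frac d{dt}\int\psi\IM(\overline zz_x)=2\int\psi'|z_x|^2+\int\psi''\RE(\overline zz_x)+\IM\int\overline{Lz}\,(2\psi z_x+\psi'z).
\end{equation}
Indeed, if $z$ is smooth in $x$, the left side of \eqref{momentum} is $\IM\int\overline{z_t}(2\psi z_x+\psi'z)$, and we insert $z_t=iz_{xx}+Lz$ and integrate by parts. In general, we mollify in $x$, which commutes with $L$, and pass to the limit in the time integrated identities.

\subsection{Finite differences}
For $0<h\le1$ let
$$\delta_h\phi(x)=\phi(x+h)-\phi(x),\qquad V_h\phi(x)=\frac1h\int_x^{x+h}\phi(y)\,dy .$$
Recall that $\|\delta_h\phi\|\le h\|\phi_x\|$. Since $V_{2h}=V_h+\frac12V_h\delta_h$, telescoping gives
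\begin{equation}\label{telescope}
\phi=V_1\phi-\frac12\sum_{h\in\mathcal D}V_h\delta_h\phi,\qquad\mathcal D:=\{2^{-j}:j\ge1\},
\end{equation}
at every Lebesgue point of $\phi$.

\subsection{Strichartz estimates}
We quote the classical inequality \cite[Theorem 2.3]{TaoBook}
\begin{equation}\label{strichartz}
\|e^{it\partial_x^2}\phi\|_{L^4(\R;L^\infty)}\lesssim\|\phi\| .
\end{equation}
The next lemma is a finite difference form of the short time estimates of \cite{KT,KK}.

\begin{lemma}\label{short}
Let $z$ satisfy \eqref{class}.

\noindent a) For $0<h\le1$,
$$\|z\|_{L^2_TL^\infty}\lesssim(Th)^{-\frac14}\|z\|_{L^2_TL^2}+(Th)^{\frac34}\|Lz\|_{L^2_TL^2}.$$

\noindent b) Let $r>\frac14$. Suppose that $\|z_x\|_{L^2_TL^2}\le\Lambda$ and
$$\|\delta_hz_x\|_{L^2_TL^2}+\|\delta_hLz\|_{L^2_TL^2}\le\Lambda h^r\qquad(0<h\le1).$$
Then $\|z_x\|_{L^2_TL^\infty}\lesssim(T^{-\frac14}+T^{\frac34})\Lambda$.
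\end{lemma}

\begin{proof}
a) Divide $[0,T]$ into $\lceil1/h\rceil$ equal intervals $I$, so that $|I|\sim Th$. In each, choose a time $t_I$ with $\|z(t_I)\|\le|I|^{-1/2}\|z\|_{L^2(I;L^2)}$. By H\"older's inequality, Duhamel's formula from $t_I$ and \eqref{strichartz},
\begin{align*}
\|z\|_{L^2(I;L^\infty)}&\lesssim|I|^{\frac14}\big(\|z(t_I)\|+\|Lz\|_{L^1(I;L^2)}\big)\\
&\le|I|^{-\frac14}\|z\|_{L^2(I;L^2)}+|I|^{\frac34}\|Lz\|_{L^2(I;L^2)}.
\end{align*}
Now square and sum over $I$.

b) We have $\|\delta_h^2z\|_{L^2_TL^2}\le\Lambda h^{1+r}$ and $\|L\delta_h^2z\|_{L^2_TL^2}\le2\Lambda h^r$. By a),
$$\|\delta_h^2z\|_{L^2_TL^\infty}\lesssim(T^{-\frac14}+T^{\frac34})\Lambda h^{r+\frac34}.$$
Apply \eqref{telescope} to $z_x$. Since $\|V_1z_x\|_{L^\infty}\le\|z_x\|$, $V_h\delta_hz_x=h^{-1}\delta_h^2z$ and $\sum_{h\in\mathcal D}h^{r-1/4}<\infty$, the claim follows.
\end{proof}

\subsection{A regularized equation}
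For $n\in\mathbb N$ let $J_n$ be the sharp Fourier projection to $|\xi|\le n$, and let $J_\infty$ be the identity. Consider
\begin{equation}\label{reg}
Lu=J_nN(u),\qquad u=J_nu ,
\end{equation}
which is \eqref{gDNLS} when $n=\infty$. The following construction is standard; see \cite{AS,HO}.

\begin{lemma}\label{existence}
Let $\|u_0\|_{H^1}\le R$. For each $n<\infty$, equation \eqref{reg} has a global solution $u_n$ with $u_n(0)=J_nu_0$, and $\sup_{t\in\R}\|u_n(t)\|_{H^1}\lesssim_R1$ uniformly in $n$. Along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t$, where $u$ is a global solution of \eqref{gDNLS} that obeys the same bound.
\end{lemma}

\begin{proof}
By \eqref{Nlip}, equation \eqref{reg} is an ordinary differential equation in $J_nL^2$ with a locally Lipschitz vector field. It conserves $M$, because $\RE\int\overline uN(u)=0$, so its solutions are global. The $L^2$ gradient of $E$ is $E'(u)=-u_{xx}+iN(u)$, so \eqref{reg} reads $iu_t=J_nE'(u)$ and conserves $E$ as well. The second term of $E$ is bounded by
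$$\|u\|_{L^\infty}^{2\sigma}\|u\|\|u_x\|\le\|u\|^{1+\sigma}\|u_x\|^{1+\sigma}.$$
Since $1+\sigma<2$, the uniform $H^1$ bound follows.

By the equation, $\partial_tu_n$ is bounded in $H^{-1}$. Interpolation and Sobolev embedding show that the $u_n$ are uniformly bounded and uniformly H\"older continuous in $(t,x)$. A subsequence thus converges locally uniformly to some $u$. For each $t$ we then have $u_n(t)\rightharpoonup u(t)$ in $H^1$ and $J_nN(u_n(t))\rightharpoonup N(u(t))$ in $L^2$, and we may pass to the limit in Duhamel's formula.
\end{proof}

\section{Low regularity estimates}

The main estimate of the paper is the following.

\begin{proposition}\label{key}
Let $\frac34<\sigma<1$, and let $u$ be any solution of \eqref{gDNLS} on $[0,T]$ with $\|u\|_{L^\infty_TH^1}\le R$. Then
$$\big\||u|^\beta u_x\big\|_{L^2_TL^\infty}\lesssim_{R,T}1 .$$
In particular, $B_T(u)\lesssim_{R,T}1$.
\end{proposition}

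Until the end of its proof, $u$ is as in the proposition and constants may depend on $R$ and $T$. Since $\beta>\frac12$, we can fix an exponent $q$ with
$$2<\frac2\beta<q<4 .$$
For $0<h\le1$, the function $w=\delta_hu$ satisfies
\begin{equation}\label{wbounds}
\|w\|_{L^\infty_TL^2}\lesssim h,\qquad\|w_x\|_{L^\infty_TL^2}+\|Lw\|_{L^\infty_TL^2}\lesssim1 .
\end{equation}

\subsection{A maximal function bound}
We first construct the weight.

\begin{lemma}\label{weight}
There is a smooth function $W=W(x)\ge0$ such that
$$\|W\|_{L^q}+\|W\|_{L^\infty}\lesssim1,\qquad|W'|+|W''|+|W'''|\lesssim W,$$
and $|u(t,x+y)|^\beta\lesssim W(x)$ for all $t\in[0,T]$, $x\in\R$ and $|y|\le1$.
\end{lemma}

\begin{proof}
Let $K(x)=\sech x$. Each derivative of $K$ is bounded pointwise by a multiple of $K$. For $z$ as in \eqref{class}, put
$$\mu[z](x)=\sup_{0\le t\le T}\big(K*|z(t)|^2\big)(x)^{\frac12}.$$
By \eqref{mass},
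$$\mu[z]^2\lesssim K*|z(0)|^2+\int_0^TK*\big(|z|(|z_x|+|Lz|)\big)\,dt .$$
Integrating in $x$, and also using $K\le1$, we obtain
$$\|\mu[z]\|^2\lesssim\|z\|_{L^\infty_TL^2}\big(\|z\|_{L^\infty_TH^1}+\|Lz\|_{L^\infty_TL^2}\big),\qquad\|\mu[z]\|_{L^\infty}\le\|z\|_{L^\infty_TL^2}.$$
Thus $\mu[u]$ is bounded in $L^2\cap L^\infty$. By \eqref{wbounds} and interpolation,
$$\|\mu[\delta_hu]\|_{L^p}\lesssim h^{1-\frac1p}\qquad(2\le p\le\infty).$$
Consequently, the function
$$\rho=\mu[u]+\sum_{h\in\mathcal D}h^{-\frac12}\mu[\delta_hu]$$
is bounded in $L^p$ for each $2<p\le\infty$.

Since $K\gtrsim1$ on $[-3,3]$, the Cauchy--Schwarz inequality gives $|V_hz(t,x+y)|\lesssim h^{-1/2}\mu[z](x)$ for $|y|\le2$ and $h\le1$. So \eqref{telescope} yields $|u(t,x+y)|\lesssim\rho(x)$ for $|y|\le2$. As $q\beta>2$, the function $W=K*\rho^\beta$ has all the required properties.
\end{proof}

\subsection{A local smoothing bound}
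Next we show that $u_x$ gains $1/q$ derivatives in the presence of this weight.

\begin{lemma}\label{smoothing}
For $0<h\le1$ we have $\|W\delta_hu_x\|_{L^2_TL^2}\lesssim h^{1/q}$.
\end{lemma}

\begin{proof}
Let $w=\delta_hu$ and $Y=\|Ww_x\|_{L^2_TL^2}$, which is finite. We have
$$Lw=|u|^{2\sigma}w_x+f,\qquad f=\big(\delta_h|u|^{2\sigma}\big)\,u_x(\cdot+h),$$
and Lemma \ref{weight} gives $|f|\lesssim W|w|\,|u_x(\cdot+h)|$.

Integrate \eqref{momentum} over $[0,T]$, with $z=w$ and $\psi(x)=\int_{-\infty}^xW^q$. By Lemma \ref{weight}, the functions $\psi,\psi',\psi''$ are bounded. The boundary terms, and the other terms that contain an undifferentiated factor $w$, are $O(h)$ by \eqref{wbounds}. In the term $2\IM\int\psi\,\overline{Lw}\,w_x$, the contribution of $|u|^{2\sigma}w_x$ vanishes, because $\psi|u|^{2\sigma}|w_x|^2$ is real. Hence
$$\int_0^T\!\!\int W^q|w_x|^2\lesssim h+\int_0^T\!\!\int|f||w_x|\lesssim h+\|w\|_{L^2_TL^\infty}\|u_x\|_{L^\infty_TL^2}\,Y .$$
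Lemma \ref{short} a) and \eqref{wbounds} give $\|w\|_{L^2_TL^\infty}\lesssim h^{3/4}$. H\"older's inequality gives
$$Y^q\le\|w_x\|_{L^2_TL^2}^{q-2}\int_0^T\!\!\int W^q|w_x|^2 .$$
Therefore $Y^q\lesssim h+h^{3/4}Y$. By Young's inequality,
$$Y^q\lesssim h+h^{\frac{3q}{4(q-1)}}\lesssim h,$$
where the last step uses $q<4$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $z=Wu$. Then
$$z_x=Wu_x+W'u,\qquad Lz=\big(W|u|^{2\sigma}-2iW'\big)u_x-iW''u .$$
Both expressions have the form $bu_x+cu$, where $|b|\lesssim W$ and $\|\delta_hb\|_{L^\infty}\lesssim h^{1/2}$, and where $c$ and $c'$ are bounded. By Lemma \ref{smoothing},
$$\|\delta_h(bu_x+cu)\|_{L^2_TL^2}\lesssim\|W\delta_hu_x\|_{L^2_TL^2}+h^{\frac12}\lesssim h^{\frac1q}.$$
Since $\frac1q>\frac14$, Lemma \ref{short} b) gives $\|z_x\|_{L^2_TL^\infty}\lesssim1$. Finally,
$$|u|^\beta|u_x|\lesssim W|u_x|\lesssim|z_x|+1 .$$
This completes the proof. \qed

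\subsection{Uniqueness and Lipschitz dependence in $L^2$}
We return to the full range $\frac12<\sigma<1$, and show that $B_T$ controls differences.

\begin{lemma}\label{lipschitz}
Let $u$ and $v$ solve \eqref{reg} on $[0,T]$ with the same $n\le\infty$, and suppose that $B_T(u)$ and $B_T(v)$ are finite. Then
$$\|u-v\|_{L^\infty_TL^2}\le e^{3B_T(u)+3B_T(v)}\|u(0)-v(0)\| .$$
\end{lemma}

\begin{proof}
Let $w=u-v$ and $b=\min(|u|^{2\sigma},|v|^{2\sigma})$. Then
$$N(u)-N(v)=bw_x+(|u|^{2\sigma}-b)u_x-(|v|^{2\sigma}-b)v_x .$$
By the mean value theorem, $0\le|u|^{2\sigma}-b\le2|u|^\beta|w|$, and likewise for $v$. Moreover, $|b_x|\le2|u|^\beta|u_x|+2|v|^\beta|v_x|$ almost everywhere. We use \eqref{mass} and $J_nw=w$, and integrate by parts in the term $bw_x$. This gives
$$\frac12\frac d{dt}\|w\|^2=\RE\int\overline w\,(N(u)-N(v))\le3\Big(\big\||u|^\beta u_x\big\|_{L^\infty}+\big\||v|^\beta v_x\big\|_{L^\infty}\Big)\|w\|^2 .$$
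Gronwall's inequality finishes the proof.
\end{proof}

\section{High regularity estimates}

In this section we show that $H^s$ regularity persists for as long as $B_T$ is finite. For $0<h\le1$ let
$$A_h=e^{ih\partial_x^2}-1,\qquad\Delta_hu(t)=u(t+h)-u(t).$$

\subsection{A frequency localized bound}
The symbol $e^{-ih\xi^2}-1$ of $A_h$ is $O(\min(1,h\xi^2))$, and is bounded away from zero when $1\le h\xi^2\le4$. By Plancherel's theorem we have, for $m=1,2$,
\begin{align}
\|A_h\phi\|&\lesssim h^{\frac\nu2}\|\phi\|_{H^\nu}&&(0\le\nu\le2),\label{A1}\\
\|\Pi_j\phi\|&\lesssim\|A^m_{4^{-j}}\phi\|&&(j\ge0),\label{A2}\\
\sum_{j\ge0}2^{2js}\|A^m_{4^{-j}}\phi\|^2&\lesssim\|\phi\|_{H^s}^2&&(0<s<2m).\label{A3}
\end{align}
Given $1\le s<4\sigma$, take $m=1$ if $s<2$ and $m=2$ otherwise, and set
$$c_j(\phi)=2^{js}\|A^m_{4^{-j}}\phi\| .$$
Each $c_j$ is a seminorm. So by \eqref{A3}, the map $\phi\mapsto(c_j(\phi))_{j\ge0}$ is Lipschitz from $H^s$ to $\ell^2$.

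\begin{proposition}\label{envelope}
Let $1\le s<4\sigma$, and let $u$ solve \eqref{gDNLS} on $[0,T]$ with
$$\|u_0\|_{H^s}+\|u\|_{L^\infty_TH^1}+B_T(u)\le R .$$
Then there is $\epsilon=\epsilon(s,\sigma)>0$ such that
$$2^{js}\|\Pi_ju\|_{L^\infty_TL^2}\lesssim_{R,T}c_j(u_0)+2^{-\epsilon j}\qquad(j\ge0).$$
In particular, $u\in X^s_T$.
\end{proposition}

The proof rests on one lemma for each value of $m$.

\subsection{First differences in time}
We include the regularized equation here, for use in Section \ref{sec:local}.

\begin{lemma}\label{first}
Let $u$ solve \eqref{reg} on $[0,T]$, where $n\le\infty$. Suppose that $\|u\|_{L^\infty_TH^1}\le R$ and $B_T(u)<\infty$. Then, uniformly in $n$ and $T$,
$$\|A_hu\|_{L^\infty_TL^2}\lesssim_Re^{6B_T(u)}\big(\|A_hu(0)\|+h\big)\qquad(0<h\le1).$$
\end{lemma}

\begin{proof}
By Duhamel's formula, $\|u(t+\tau)-e^{i\tau\partial_x^2}u(t)\|\lesssim_R\tau$ for $0\le t\le t+\tau\le T$. Hence
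$$\|\Delta_hu(t)-A_hu(t)\|\le C_Rh,\qquad\|A_hu(t+\tau)\|\le\|A_hu(t)\|+C_Rh\quad(0\le\tau\le h).$$
The second inequality gives the desired bound at times $t\le h$. For $h<t\le T$, apply Lemma \ref{lipschitz} to the solutions $u$ and $u(\cdot+h)$ on $[0,T-h]$. We find
\begin{align*}
\|A_hu(t)\|&\le\|\Delta_hu(t-h)\|+2C_Rh\\
&\le e^{6B_T(u)}\|\Delta_hu(0)\|+2C_Rh\le e^{6B_T(u)}\big(\|A_hu(0)\|+3C_Rh\big).\qedhere
\end{align*}
\end{proof}

\subsection{Second differences in time}
We first record how $N$ acts on second differences. Let $v_0,v_1,v_2$ lie in a bounded set of $H^2$, and put $a_k=|v_k|^{2\sigma}$, $d=v_1-v_0$ and $w=v_2-2v_1+v_0$. Then
\begin{equation}\label{second-identity}
\begin{gathered}
N(v_2)-2N(v_1)+N(v_0)=a_2w_x+F,\\
F=2(a_2-a_1)d_x+(a_2-2a_1+a_0)\partial_xv_0 .
\end{gathered}
\end{equation}
The gradient of $\zeta\mapsto|\zeta|^{2\sigma}$ on $\mathbb C$ is $\beta$-H\"older continuous, so
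$$\big||v_1+d|^{2\sigma}-2|v_1|^{2\sigma}+|v_1-d|^{2\sigma}\big|\lesssim|d|^{2\sigma}.$$
Since $v_0=v_1-d$ and $v_2=v_1+d+w$, it follows that $|a_2-2a_1+a_0|\lesssim|w|+|d|^{2\sigma}$. As $\partial_xv_0$ is bounded, we conclude that
\begin{equation}\label{F}
\|F\|\lesssim\|w\|+\|v_2-v_1\|_{L^\infty}\|d\|_{H^1}+\|d\|_{L^{4\sigma}}^{2\sigma}.
\end{equation}

\begin{lemma}\label{second}
Let $2\le r<4\sigma$, and define $\gamma$ by $2\gamma=\min(4\sigma,r+\frac\beta4)$. If $u$ solves \eqref{gDNLS} on $[0,T]$ and $\|u\|_{L^\infty_TH^r}\le R$, then
$$\|A_h^2u\|_{L^\infty_TL^2}\lesssim_{R,T}\|A_h^2u_0\|+h^\gamma\qquad(0<h\le1).$$
\end{lemma}

\begin{proof}
Put $\nu=2\gamma-2$. Since $4\sigma-2<2\sigma$, we have
$$r-2<\nu<\min(r-1,2\sigma).$$

\emph{Step 1: Regularity of $N(u)$ and of $\Delta_hu$.} Apply \eqref{second-identity} and \eqref{F} to $v_k=u(t,\cdot+ky)$, where $0<y\le1$. Since $\|\delta_yu\|_{H^1}\lesssim y$, we get
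$$\|\delta_y^2N(u)\|\lesssim\|\delta_y^2u\|_{H^1}+y^2+y^{2\sigma}\lesssim y^{\min(r-1,2\sigma)}.$$
By Plancherel's theorem, $\|\Pi_j\phi\|\lesssim\|\delta_{2^{-j}}^2\phi\|$. Hence
\begin{equation}\label{Nreg}
\|N(u)\|_{L^\infty_TH^\nu}\lesssim1 .
\end{equation}
By the equation, $u_t$ is therefore bounded in $H^{r-2}$. Interpolating between $\|\Delta_hu\|_{H^{r-2}}\lesssim h$ and $\|\Delta_hu\|_{H^r}\lesssim1$ gives
\begin{equation}\label{timereg}
\|\Delta_hu(t)\|_{H^\alpha}\lesssim h^{\frac12\min(2,r-\alpha)}\qquad(0\le\alpha\le r).
\end{equation}

\emph{Step 2: An energy estimate for $\Delta_h^2u$.} Now take $v_k=u(t+kh)$, where $0\le t\le T-2h$. Then $w=\Delta_h^2u$ solves $Lw=a_2w_x+F$. We use \eqref{timereg} with the embeddings $H^{3/4}\subset L^\infty$ and $H^{\beta/(4\sigma)}\subset L^{4\sigma}$. The last two terms of \eqref{F} are then $O(h^{\theta_1/2})$ and $O(h^{\theta_2/2})$, where
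\begin{align*}
\theta_1&=\min(2,r-\tfrac34)+\min(2,r-1)\ge\min(4,r+\tfrac14),\\
\theta_2&=\min(4\sigma,\,2\sigma r-\tfrac\beta2)\ge\min(4\sigma,r+\beta).
\end{align*}
Both exponents are at least $2\gamma$, so $\|F\|\lesssim\|w\|+h^\gamma$. Since $\partial_xa_2$ is bounded, \eqref{mass} and an integration by parts give $\frac d{dt}\|w\|^2\lesssim\|w\|^2+h^{2\gamma}$. By Gronwall's inequality,
\begin{equation}\label{w-energy}
\|\Delta_h^2u(t)\|\lesssim\|\Delta_h^2u(0)\|+h^\gamma\qquad(0\le t\le T-2h).
\end{equation}

\emph{Step 3: From $\Delta_h$ to $A_h$.} Duhamel's formula reads $\Delta_hu=A_hu+D$, where
$$D(t)=\int_0^he^{i(h-\tau)\partial_x^2}N(u(t+\tau))\,d\tau .$$
Applying it twice gives $\Delta_h^2u=A_h^2u+A_hD+\Delta_hD$. By \eqref{A1} and \eqref{Nreg}, we have $\|A_hD\|\lesssim h^{1+\nu/2}=h^\gamma$. By \eqref{Nlip} and \eqref{timereg} with $\alpha=1$, we have $\|\Delta_hD\|\lesssim h^\gamma$ as well. Thus
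\begin{equation}\label{compare}
\|\Delta_h^2u(t)-A_h^2u(t)\|\lesssim h^\gamma\qquad(0\le t\le T-2h).
\end{equation}
Duhamel's formula, \eqref{A1} and \eqref{Nreg} also give
\begin{equation}\label{shift}
\|A_h^2u(t+\tau)\|\le\|A_h^2u(t)\|+Ch^\gamma\qquad(0\le\tau\le2h,\ \ t+\tau\le T).
\end{equation}
At times $t\le2h$, the desired bound follows from \eqref{shift}. For $2h<t\le T$, we use \eqref{shift}, \eqref{compare}, \eqref{w-energy} and \eqref{compare}, in that order:
\[
\|A_h^2u(t)\|\lesssim\|\Delta_h^2u(t-2h)\|+h^\gamma\lesssim\|\Delta_h^2u(0)\|+h^\gamma\lesssim\|A_h^2u_0\|+h^\gamma .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{envelope}}
If $s<2$, the claim follows from \eqref{A2} and Lemma \ref{first} with $h=4^{-j}$, and we may take $\epsilon=2-s$.

Let $s\ge2$. Lemma \ref{first} and \eqref{A1} give $\|A_hu(t)\|\lesssim h$. Dividing by $h$ and letting $h\to0$, we see from Fatou's lemma that $u$ is bounded in $L^\infty_TH^2$. Now suppose that $u$ is bounded in $L^\infty_TH^r$ for some $2\le r\le s$. By \eqref{A2} and Lemma \ref{second},
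\begin{equation}\label{iterate}
\|\Pi_ju\|_{L^\infty_TL^2}\lesssim2^{-js}c_j(u_0)+2^{-j\min(4\sigma,\,r+\frac\beta4)}.
\end{equation}
Hence $u$ is bounded in $L^\infty_TH^{r'}$ for $r'=\min(s,r+\frac\beta8)$. After finitely many steps we reach $r=s$. Then \eqref{iterate} is the claim, with $\epsilon=\min(4\sigma-s,\frac\beta4)$. \qed

\section{Local well-posedness}\label{sec:local}

\subsection{Continuous dependence in $H^s$}
The following consequence of Lemma \ref{lipschitz} and Proposition \ref{envelope} serves for both theorems.

\begin{corollary}\label{continuity}
Let $1\le s<4\sigma$. Let $u$ and $u^{(k)}$, $k\in\mathbb N$, be solutions of \eqref{gDNLS} on $[0,T]$ for which the $L^\infty_TH^1$ norm and $B_T$ are uniformly bounded. If their data lie in $H^s$ and $u^{(k)}(0)\to u(0)$ in $H^s$, then $u^{(k)}\to u$ in $X^s_T$.
\end{corollary}

\begin{proof}
We use Lemma \ref{lipschitz} for frequencies below $2^\ell$ and Proposition \ref{envelope} for the rest. This gives
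$$\|u^{(k)}-u\|_{X^s_T}^2\lesssim2^{2\ell s}\|u^{(k)}(0)-u(0)\|^2+\sum_{j\ge\ell}\Big(c_j(u^{(k)}(0))^2+c_j(u(0))^2+2^{-2\epsilon j}\Big).$$
The sequences $(c_j(u^{(k)}(0)))_j$ converge to $(c_j(u(0)))_j$ in $\ell^2$. Let $k\to\infty$, and then let $\ell\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Put $s_0=\min(s,\frac32)$, and suppose that $T\le1$. Let $v$ solve \eqref{reg} on $[0,T]$ for some $n\le\infty$, with $v\in L^\infty_TH^{s_0}$ and $\|v\|_{L^\infty_TH^1}\le R'$. By \eqref{Nlip},
$$\|\delta_hv_x\|+\|\delta_hLv\|\lesssim_{R'}\|\delta_hv\|_{H^1}\lesssim h^{s_0-1}\|v\|_{H^{s_0}}.$$
Since $s_0-1>\frac14$, Lemma \ref{short} b) applies with $\Lambda\lesssim_{R'}T^{1/2}\|v\|_{L^\infty_TH^{s_0}}$. It gives
\begin{equation}\label{Blocal}
B_T(v)\lesssim_{R'}T^{\frac12}\|v_x\|_{L^2_TL^\infty}\lesssim_{R'}T^{\frac34}\|v\|_{L^\infty_TH^{s_0}}.
\end{equation}
In particular, every solution of \eqref{gDNLS} in $L^\infty_TH^s$ has finite $B_T$. Uniqueness follows from Lemma \ref{lipschitz}.

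For existence, let $\|u_0\|_{H^s}\le R$, and let $u_n$ and $u$ be given by Lemma \ref{existence}. Since $u_n$ has bounded frequency support, $T\mapsto B_T(u_n)$ is finite and continuous, and it vanishes at $T=0$. Lemma \ref{first}, together with \eqref{A2} and \eqref{A3}, gives
$$\|u_n\|_{L^\infty_TH^{s_0}}\lesssim_Re^{6B_T(u_n)}.$$
Inserting this in \eqref{Blocal}, we find
$$B_T(u_n)\le C_RT^{\frac34}e^{6B_T(u_n)}\qquad(0<T\le1).$$
Fix $T\le1$ with $C_RT^{3/4}e^6<1$. By continuity, $B_T(u_n)\le1$ for all $n$. The $u_n$ are therefore bounded in $L^\infty_TH^{s_0}$, and so is their limit $u$. By \eqref{Blocal} again, $B_T(u)\lesssim_R1$. Proposition \ref{envelope} now gives $u\in X^s_T$, and Corollary \ref{continuity} gives continuous dependence. \qed

\section{Global well-posedness}

We finish with the proof of Theorem \ref{global}. Let $\frac34<\sigma<1$, $1\le s<4\sigma$ and $T>0$. Given $u_0\in H^s$, Lemma \ref{existence} provides a global solution $u$ whose $H^1$ norm is bounded in terms of $\|u_0\|_{H^1}$. By Proposition \ref{key}, $B_T(u)$ is bounded in terms of $\|u_0\|_{H^1}$ and $T$. The same proposition shows that any other solution in $L^\infty_TH^1$ has finite $B_T$, so Lemma \ref{lipschitz} gives uniqueness in that class. Proposition \ref{envelope} gives $u\in X^s_T$. Since the bounds for $\|u\|_{L^\infty_TH^1}$ and $B_T(u)$ are uniform on bounded sets of data, Corollary \ref{continuity} shows that $u_0\mapsto u$ is continuous from $H^s$ to $X^s_T$. \qed

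\end{document}
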